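\documentclass[aps,pre,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}\newcommand{\bx}{{\bf x}}\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}\newcommand{\bj}{{\bf j}}\newcommand{\cE}{{\cal E}}
\begin{document}
\title{Statistics of doubling times at finite persistence in two-dimensional model turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the exit times of particle pairs in a time-correlated flow with the predictions of Richardson's diffusion equation. The flow solves a nonlinear, randomly forced vorticity equation with Kolmogorov spectrum, and our bounds are uniform in the width of the inertial range. For every value of the persistence parameter, the doubling time distribution is proved to have an exponential tail with a rate of order $R^{-2/3}$. Up to finite size corrections, this rate never exceeds Richardson's and tends to it at small persistence. The mean exit time exceeds the diffusive one by at least a ballistic time, and the relative deviation is exactly of first order in the persistence. For any stationary homogeneous incompressible flow we also derive an exact relation between the turning points of approaching and separating pairs.
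\end{abstract}
\maketitle

\section{Introduction}

The speed at which neighboring fluid particles move apart controls the growth of a cloud of pollutant and the decay of its concentration fluctuations. In the inertial range of turbulence this process is usually described by Richardson's diffusion equation \cite{R26}. A diffusion equation is exact when the velocity is $\delta$-correlated in time \cite{K68}, but a turbulent eddy survives for about one turnover time. The ratio of lifetime to turnover time is called the persistence parameter, or Kubo number. A basic question is how much of Richardson's description remains true when it is not small.

Boffetta and Sokolov \cite{BS} studied this question in simulations of the two-dimensional inverse cascade. From Richardson's equation they derived an exponential tail for the distribution of doubling times. They observed such a tail, with a somewhat different coefficient, and attributed the difference to persistence, for which the turning points of the separation gave the value $0.87$. Similar tails were later found in three dimensions \cite{B05}, and persistent separation has been modeled by random walks and telegraph equations \cite{SKB,OT,TKB}. For a given random velocity field, exit time distributions have been computed in the $\delta$-correlated case \cite{CGHKV}. Rigorous work on correlated flows has dealt with fixed time statistics: white noise limits \cite{F02}, a deterministic construction \cite{HR}, and separation in Ornstein--Uhlenbeck fields \cite{LP}. Closest to our setting, Fefferman and Mayboroda \cite{FM} proved $\langle r^2\rangle\asymp t^3$ for swept random eddies at small Kubo number. To our knowledge, none of these theorems gives the tail of the doubling time, or the sign and size of the deviation from Richardson's equation.

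Here we obtain both, without any closure, in a flow that advects its own eddies and whose persistence is arbitrary. The flow has Gaussian snapshots with Kolmogorov scaling. It is a model, and differs from the inverse cascade in having no energy flux. A further result, on turning points, is independent of the model and applies to Navier--Stokes turbulence as well.

Section~\ref{s2} introduces the flow and Section~\ref{s3} states the results on exit times. Section~\ref{s4} contains their derivation and the analysis of turning points, and conclusions are drawn in Section~\ref{s5}. The Fourier estimates and some technical steps are given in Appendices~\ref{aA} and~\ref{aB}.

\section{Relative dispersion at finite persistence}\label{s2}

On a periodic square of side $L$, let $\Pi$ project on the modes $0<k\le1/\eta$. We consider the generalized vorticity equation \cite{PHS}
\begin{equation}
\partial_t\omega+\Pi(\bu\cdot\nabla\omega)=-\Gamma\omega+\sqrt{2\Gamma}\,\Pi\zeta,\qquad
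\bu=\nabla^\perp(-\Delta)^{-7/6}\omega,\qquad \Gamma=p^{-1}(-\Delta)^{1/3},
\label{model}
\end{equation}
where $\omega=\Pi\omega$ and $\zeta$ is space-time white noise. Write $\omega=L^{-1}\sum\omega_\bk e^{i\bk\cdot\bx}$, and let $\xi$ be the vector of its coordinates in the real orthonormal Fourier basis. The nonlinear term conserves $|\xi|^2$ and phase space volume \cite{KM}, so the standard Gaussian distribution of $\xi$ is stationary. We work in this state, whose energy spectrum is $k^{-5/3}/4\pi$. Mode $k$ has a turnover time of order $k^{-2/3}$ and is renewed by the forcing in a time $pk^{-2/3}$. Thus $p>0$ is the persistence parameter, up to a numerical factor. Small eddies are carried by large ones, a feature whose absence alters dispersion in kinematic simulations \cite{TD}.

Two particles at $\bx$ and $\bx+\br$ have relative velocity $\delta\bu=U\xi$, where $U(\bx,\br)$ is a matrix with two rows. The triple $(\bx,\br,\xi)$ is a Markov process with generator $A+S$. Here $A$ is the first order operator that describes the advection of $\omega$ and of both particles, and $S=\sum_i\Gamma_i(\partial_i^2-\xi_i\partial_i)$, with $\partial$ the gradient in $\xi$. An overbar denotes the Gaussian average at fixed $\bx,\br$, and $\int f$ stands for $L^{-2}\int\overline f\,d\bx\,d\br$. For this invariant measure $A$ is antisymmetric, by incompressibility, while
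\[
-\int fSg=\int\partial f\cdot\Gamma\partial g\equiv\cE(f,g).
\]

The diffusivity obtained in the limit of short correlation times is
\begin{equation}
K(\br)=U\Gamma^{-1}U^T=\frac{2p}{L^2}\sum_\bk\frac{\bk^\perp\otimes\bk^\perp}{k^{16/3}}\,(1-\cos\bk\cdot\br).
\label{K}
\end{equation}
Replacing the sum by an integral over the plane gives an isotropic tensor $K_0$, whose longitudinal component is $k_0r^{4/3}$ with
\[
k_0=\frac p{2\pi}\int_0^\infty z^{-7/3}\,[1-2J_1(z)/z]\,dz .
\]
By Richardson's equation we mean the diffusion equation with tensor $K_0$. It contains no adjustable constant.

\section{Exit time statistics}\label{s3}

Pairs are released independently of the flow, with $\bx$ uniform in the box and $\br$ uniform in a disc of radius $r_0\le R$. Let $T(R)$ be the first time at which $r$ exceeds $R$. For $\rho>1$ and $r_0\le R/\rho$, the doubling time is $T_\rho(R)=T(R)-T(R/\rho)$.

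In Richardson's equation \cite{BS}, the mean exit time from separation $r$ is $f_0(r)=3(R^{2/3}-r^{2/3})/4k_0$. The slowest mode with an absorbing boundary at $R$ is $\phi=r^{-2/3}J_2(z_1(r/R)^{1/3})$, where $z_1$ is the first positive zero of $J_2$. The average of $f_0$ over the disc and the decay rate of $\phi$ are
\begin{equation}
T_0=\frac{3R^{2/3}}{16k_0},\qquad \lambda_0=\frac{z_1^2}{9}\,k_0R^{-2/3}\simeq2.93\,k_0R^{-2/3}.
\end{equation}

We assume $\eta\le R\le L/C_0$, with $C_0$ a large numerical constant, and put
\begin{equation}
\theta=(\eta/R)^{2/3}+(R/L)^{2/3},\qquad \Theta=1+C(p+p^2+\theta).
\end{equation}
Throughout, $c$ and $C$ are positive numerical constants, independent of $p,\eta,L,R,r_0$, and $\asymp$ means equality up to such constants.

Our first result is that, for $r_0=R$ and every $p>0$,
\begin{equation}
\frac{T_0}{1+C\theta}+\frac{R}{2\langle|\delta u_\parallel|\rangle}\;\le\;\langle T(R)\rangle\;\le\;\Theta\,T_0 ,
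\label{mean}
\end{equation}
where $\langle|\delta u_\parallel|\rangle$ is the first absolute moment of the longitudinal increment at distance $R$, averaged over directions. The lower bound is the sum of a diffusive and a ballistic time. Since $\langle|\delta u_\parallel|\rangle\le CR^{1/3}$, it follows that
\begin{equation}
cp\le\frac{\langle T(R)\rangle}{T_0}-1\le Cp\qquad\mbox{for }C\theta\le p\le1 .
\label{first}
\end{equation}
Richardson's equation therefore underestimates the mean exit time, by a relative amount exactly of first order in the persistence.

The second result concerns the tail. For every $p>0$ and all $t\ge0$,
\begin{align}
{\rm Prob}\{T(R)>t\}&\le C\,(R/r_0)\,e^{-\lambda_0t/\Theta}&&(r_0\le R),\label{up}\\
{\rm Prob}\{T(R)>t\}&\ge c\,e^{-(1+C\theta)\lambda_0t}&&(r_0=R).\label{low}
\end{align}
For the doubling time itself, with any $\rho>1$ and $r_0\le R/\rho$, all limit points as $t\to\infty$ of $\lambda(t)=-t^{-1}\ln{\rm Prob}\{T_\rho(R)>t\}$ satisfy
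\begin{equation}
\lambda_0/\Theta\;\le\;\lambda\;\le\;(1+C\theta)\,\lambda_0 .
\label{rate}
\end{equation}
Thus the tail is exponential, with a rate of order $R^{-2/3}$, at any fixed persistence. In the inertial range Richardson's rate is an upper bound, and it is attained with relative error $O(p)$. This holds although the limit $t\to\infty$ is taken first, so that rare trapping events are included.

\section{Comparison with Richardson's equation}\label{s4}

Rescaling lengths by $R$ and times by $R^{2/3}$ leaves (\ref{model}) and $p$ unchanged, so in the first three subsections we set $R=1$.

The general tools are borrowed. Correctors linear in the velocity come from the perturbed test function method and from hypocoercivity \cite{PSV,DMS}, and appear in \cite{FM,LP}. We use them as exponential weights, following Davies \cite{D87}, to reach an eigenvalue bound of Barta's type \cite{B37}. The change of measure is that of Donsker and Varadhan \cite{DV}. Variational methods for kinetic processes are developed in \cite{KLO,AAMN,EL}, and a first order boundary correction is known for one particle driven by colored noise \cite{HDL}. The new step is to control all the scales of a self-advecting flow at once, with no smallness assumption.

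\subsection{A corrector with prescribed current}

Fix $0<a\le1$ and $0<b\le a/3$. For $0<r\le1$ put
\[
\ell=1+a-r,\qquad q=(b/\ell)^2\le1/9 .
\]
Let $w_0$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The filter $w(k)=w_0(k/q)[1-w_0(2\eta k)]$ removes slow eddies, and removes more of them near the boundary. Let $K_w=Uw\Gamma^{-1}U^T$. Given a radial vector field $\bj(\br)$, define
\begin{equation}
\chi=\bj\cdot K_w^{-1}Uw\Gamma^{-1}\xi ,\qquad\mbox{so that}\qquad \overline{\chi\,\delta\bu}=\bj .
\label{chi}
\end{equation}
The derivative $A\chi$ is a quadratic form $\xi\cdot Q\xi$, whose mean depends only on $\br$ by homogeneity. Antisymmetry gives $\int fA\chi=-\int\bj\cdot\nabla f$ for test functions $f(\br)$. Hence
\[
\overline{A\chi}={\rm tr}\,Q=\nabla\cdot\bj .
\]

Let $N_1$ and $N_2$ be the Hilbert--Schmidt norms of $\Gamma^{-1/2}Q$ and $\Gamma^{-1/2}Q\Gamma^{-1/2}$. Suppose that $|\bj|\le\beta pr$ and $|\nabla\bj|\le\beta p/\ell$, where $\beta$ may depend on $r$. Appendix~\ref{aA} shows that $K_w$ is invertible and that, for a suitable non-symmetric choice of $Q$,
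\begin{gather}
\partial\chi\cdot\Gamma\partial\chi\le\frac{|\bj|^2}{k_0r^{4/3}}+C\beta^2p\,(q^{2/3}+\theta),\qquad
\overline{\chi^2}\le C\beta^2p^2q^{-1/3},\label{e1}\\
N_1^2\le C\beta^2p^3q^{-1/3}\ell^{-2},\qquad N_2\le C\beta p^2q^{-1/3}\ell^{-1}.\label{e2}
\end{gather}
The constants do not depend on $a,b$. It also shows that
\begin{equation}
K\le K_0+Cp\theta r^2 .
\label{e3}
\end{equation}

\subsection{Mean exit time}

Let pairs be removed at the rate $W=\Lambda|\delta u_\parallel|$ while $1<r<2$. Let $h$ be the expected time spent in the unit disc, discounted at a rate $\alpha>0$, as a function of the initial state. Then $0\le h\le1/\alpha$ and $(\alpha+W-A-S)h=1_{r<1}$. As $\Lambda\to\infty$, a pair is removed as soon as $r$ exceeds $1$. Hence $I=\int_{r<1}h$ tends to $\pi\langle T\rangle$ when $\Lambda\to\infty$ and then $\alpha\to0$. For test functions $f$ we have (Appendix~\ref{aB})
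\begin{equation}
\int(\alpha+W)h^2+\cE(h,h)\le I,\qquad
\int_{r<1}f=\int[(\alpha+W)f+Af]\,h+\cE(f,h).
\label{weak}
\end{equation}

Given $f$ in the disc, we continue it smoothly into a thin outer ring, vanishing beyond the ring, and multiply it there by $e^{-\Lambda(r-1)}$. With $u_-=\max(-\delta u_\parallel,0)$, the contribution of $r>1$ to the second relation is $2\Lambda\int u_-fh+o(1)$ as $\Lambda\to\infty$. Its modulus is at most $(\int Wh^2)^{1/2}(2\oint u_-f^2)^{1/2}+o(1)$, where $\oint$ is the integral over the unit circle, averaged over $\bx$ and $\xi$.

Suppose that inside the disc the terms $h(Af-\overline{Af})+\partial f\cdot\Gamma\partial h$ have the same Gaussian average as $v\cdot\partial h$ for some vector $v$. The Schwarz inequality and (\ref{weak}) then give
\begin{equation}
\Big[\int_{r<1}(f-h\,\overline{Af})\Big]^2\le
I\,\Big[\int_{r<1}(\alpha f^2+v\cdot\Gamma^{-1}v)+2\oint u_-f^2\Big]+o(1).
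\label{master}
\end{equation}

For the lower bound take $f=f_0(r)+f_1$, with $f_1$ constant. Then $\overline{Af}=0$, and Gaussian integration by parts gives $v=U^T\nabla f_0$. By (\ref{e3}),
\[
\int_{r<1}v\cdot\Gamma^{-1}v=\int_{r<1}\nabla f_0\cdot K\nabla f_0\le\pi T_0(1+C\theta).
\]
Also $\oint u_-=\pi\langle|\delta u_\parallel|\rangle$. In the limit,
\[
\langle T\rangle\ge\frac{(T_0+f_1)^2}{T_0(1+C\theta)+2\langle|\delta u_\parallel|\rangle f_1^2}.
\]
The maximum over $f_1$ is the left side of (\ref{mean}).

For the upper bound take $f=\chi$ with $\bj=\br/2$, $\beta=C/p$, $a=\min(p,1)$ and $b=a/3$. Now $\overline f=0$, $\overline{Af}=1$ and $v=\Gamma\partial\chi+Q\xi$. The left side of (\ref{master}) is $I^2$, and therefore
\[
\pi\langle T\rangle\le\int_{r<1}(\partial\chi\cdot\Gamma\partial\chi+N_1^2)+2\oint u_-\chi^2 .
\]
The leading term of (\ref{e1}) integrates to $\pi T_0$. For the others we use $\int q^{2/3}\le Cb$ and $\int q^{-1/3}\ell^{-2}\le C/b$. On the circle $q=1/9$, and the Gaussian variables $\chi$ and $\delta u_\parallel$ have bounded variance. Thus
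\[
\langle T\rangle\le T_0+C\,[(b+\theta)/p+p/b+1]\le T_0+C(1+p+\theta/p).
\]
Since $T_0\asymp1/p$, this completes the proof of (\ref{mean}).

\subsection{Doubling time distribution}

We first prove (\ref{up}). Let $h$ now denote the probability of staying in the disc up to time $t$, so that $\partial_th=(A+S)h$. For $g=e^{-\chi}h$, integration by parts gives
\begin{equation}
\frac12\frac d{dt}\int g^2=\int(A\chi+\partial\chi\cdot\Gamma\partial\chi)\,g^2-\cE(g,g).
\label{energy}
\end{equation}
The boundary is treated in Appendix~\ref{aB}. There we also show that, when $N_2\le1/8$,
\begin{equation}
\overline{g^2A\chi}\le(\nabla\cdot\bj+2N_1^2)\,\overline{g^2}+\overline{\partial g\cdot\Gamma\partial g}.
\label{form}
\end{equation}
Consequently $\|g\|=(\int g^2)^{1/2}$ decays at least as $e^{-\lambda t}$ if, throughout the disc,
\[
{\cal U}\equiv\nabla\cdot\bj+\partial\chi\cdot\Gamma\partial\chi+2N_1^2\le-\lambda .
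\]

To choose $\bj$, consider the mode $\varphi(r)=\phi(r/(1+a))$ of a larger disc, with decay rate $\lambda_a=(1+a)^{-2/3}\lambda_0$. The function $\phi$ is entire in $r^{2/3}$. Its derivative in that variable is strictly negative on $[0,1]$, because $(z^{-2}J_2)'=-z^{-2}J_3$ and $J_3>0$ on $(0,z_1]$. Hence $\varphi\asymp\ell$ and $-\varphi'\asymp r^{-1/3}$. Define
\[
y=\tfrac12\,[\varphi(1)/\varphi]^{4/3}\asymp(a/\ell)^{4/3},\qquad
\bj_0=k_0r^{4/3}\nabla\ln[(1-y)\varphi],\qquad G=\frac{|\bj_0|^2}{k_0r^{4/3}} .
\]
We have $|\bj_0|\asymp pr/\ell$, $|\nabla\bj_0|\le Cp/\ell^2$ and $\lambda_a+G\ge cp/\ell^2$. The eigenvalue equation for $\varphi$ gives
\[
\nabla\cdot\bj_0+G=-\lambda_a\frac{1+y/3}{1-y}-\frac{4y\,k_0r^{4/3}}{9(1-y)}\Big(\frac{\varphi'}{\varphi}\Big)^2
\le-\lambda_a-\frac{cp}{\ell^2}\Big(\frac a\ell\Big)^{4/3}.
\]
The last term is the margin that will absorb the effects of persistence. Take $\bj=\epsilon\bj_0$ with $0<\epsilon\le1$, so that $\beta=C\epsilon/\ell$. By (\ref{e1}) and (\ref{e2}),
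\begin{equation}
{\cal U}\le-\epsilon\lambda_a-\epsilon(1-\epsilon)G+C_1\epsilon^2\theta(\lambda_a+G)
-\frac{\epsilon p}{\ell^2}\Big(\frac a\ell\Big)^{4/3}
\Big[c-C\epsilon\Big(\frac ba\Big)^{4/3}\Big(1+\frac{p^2}{b^2}\Big)\Big],
\label{U}
\end{equation}
with a numerical constant $C_1$. Moreover, $N_2$ and $\overline{\chi^2}$ are both at most $C\epsilon(p/b)^2(b/a)^{4/3}$.

We choose, with $\gamma\le1/3$ a small numerical constant,
\[
b=\min(p,\gamma),\qquad a=b/\gamma,\qquad \epsilon=\frac{(b/p)^2}{1+2C_1\theta}.
\]
Then the square bracket in (\ref{U}) is positive, $N_2\le1/8$ and $\overline{\chi^2}\le1$. The terms in $G$ have a nonpositive sum, since $1-\epsilon\ge2C_1\epsilon\theta$. There remains
\[
-{\cal U}\ge\epsilon\lambda_a(1-C_1\epsilon\theta)\ge\frac{(b/p)^2\lambda_0}{(1+a)(1+2C_1\theta)^2}\ge\frac{\lambda_0}{\Theta}.
\]
As $\chi$ is Gaussian with bounded variance, $\overline{e^{\pm2\chi}}\le C$. Hence $\|g\|\le Ce^{-\lambda_0t/\Theta}$, and
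\[
{\rm Prob}\{T>t\}=\frac1{\pi r_0^2}\int_{r<r_0}e^\chi g\le\frac C{r_0}\,\|g\| .
\]
This proves (\ref{up}). It also gives the left inequality in (\ref{rate}), because $T_\rho\le T$.

For the opposite bound we add to the equation for $\xi$ the force
\[
F=2U^T\nabla\ln\phi ,
\]
which depends on the positions of the particles. The modified advection $A+F\cdot\partial$ preserves phase space volume. It also conserves
\[
H=\tfrac12|\xi|^2-2\ln\phi ,
\]
because $F\cdot\xi=2\,\delta\bu\cdot\nabla\ln\phi$. Since $SH\le{\rm tr}\,\Gamma$, the function $H$ stays finite, so the modified process never reaches $r=1$. It does not reach $r=0$ either, the velocity being Lipschitz. Both parts of its generator preserve the density $e^{-H}$. Its stationary state thus consists of the original Gaussian flow and of pairs distributed with density proportional to $\phi^2$.

By Girsanov's formula, the relative entropy $D_t$ of the modified histories with respect to the original ones grows at the mean rate
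\[
\tfrac14\langle F\cdot\Gamma^{-1}F\rangle=\langle\nabla\ln\phi\cdot K\nabla\ln\phi\rangle .
\]
In the stationary state this is Richardson's Rayleigh quotient, whatever the value of $p$:
\begin{equation}
\lambda_+=\frac{\int\nabla\phi\cdot K\nabla\phi}{\int\phi^2}\le(1+C\theta)\lambda_0 ,
\end{equation}
where we used (\ref{e3}). The event $T>t$ is certain for the modified process. By Jensen's inequality, its original probability is at least $e^{-\lambda_+t}$ when the initial density is proportional to $\phi^2$. The uniform density exceeds $c\phi^2$, and (\ref{low}) follows.

Finally let $r_0\le R/\rho$. The modified process is ergodic (Appendix~\ref{aB}), and the initial density is bounded by a multiple of $\phi^2$. Therefore $D_t/t\to\lambda_+$, and $T(R/\rho)$ is almost surely finite for this process. The event
\[
E=\{T(R/\rho)\le t_1,\ T(R)>t+t_1\}
\]
implies $T_\rho>t$. Its modified probability $P_1$ is independent of $t$ and tends to $1$ as $t_1\to\infty$. The entropy inequality gives $-P_1\ln{\rm Prob}(E)\le D_{t+t_1}+\ln2$. Letting $t\to\infty$ and then $t_1\to\infty$ proves the right inequality in (\ref{rate}).

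\subsection{Turning points and the persistence parameter}

We now leave the model and consider any statistically stationary and homogeneous incompressible flow in a periodic box. We assume that it is smooth in space and continuous in time, with finite mean speed. Pairs fill the box uniformly. By incompressibility and stationarity, the resulting measure ${\cal M}$ on histories $\br(t)$ is invariant under time shifts. The outward and inward fluxes through a circle of radius $r$ are both equal to $\Phi(r)=\pi r\langle|\delta u_\parallel(r)|\rangle$.

For $r_1<r_2$, let ${\cal P}_+$ be the fraction of the outward flux at $r_1$ that reaches $r_2$ without a turning point. Let ${\cal P}_-$ be the fraction of the inward flux at $r_2$ that reaches $r_1$ without one. A star will denote the same quantities for trajectories run backward in time. Along a monotone stretch $|\dot r|\,dt=|dr|$. Hence, for any test function $f\ge0$ supported in $r_1<r_2$,
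\[
\int f\,\Phi(r_2){\cal P}_-\,dr_1dr_2=\int_0^\infty dt\int d{\cal M}\;
f\big(r(t),r(0)\big)\,|\dot r(0)\dot r(t)|\;1_{\{\dot r<0\ {\rm on}\ [0,t]\}} .
\]
Shifting the time origin to $t$ and reversing time turns the right side into $\int f\,\Phi(r_1){\cal P}_+^*\,dr_1dr_2$. For almost all radii, therefore,
\begin{equation}
\Phi(r_2)\,{\cal P}_-=\Phi(r_1)\,{\cal P}_+^* .
\label{recip}
\end{equation}
This is a fixed scale counterpart of the reciprocity of Lundgren \cite{L81} and of the conservation law of Falkovich and Frishman \cite{FF}. With Kolmogorov scaling $\Phi\propto r^{4/3}$, and
\begin{equation}
{\cal P}_-=(r_1/r_2)^{4/3}\,{\cal P}_+^*\le(r_1/r_2)^{4/3}.
\end{equation}
If the tails are power laws, ${\cal P}_\pm\sim(r_1/r_2)^{1/Ps_\pm}$, their exponents must obey
\begin{equation}
\frac1{Ps_-}=\frac1{Ps_+^*}+\frac43,\qquad\mbox{and in particular}\qquad Ps_-\le\frac34 .
\label{Ps}
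\end{equation}

In the model used in \cite{BS,SKB}, a pair reverses with probability $|dr|/(Ps\,r)$ in either direction, so that $Ps_+=Ps_-=Ps$. By (\ref{Ps}), this model with the measured value $Ps\simeq0.87$ is incompatible with two-dimensional incompressibility. That value can describe separating pairs only. Ogasawara and Toh \cite{OT} allowed different parameters for the two directions. Equation (\ref{Ps}) fixes the difference of their inverses when the flow is statistically reversible, and otherwise ties it to backward dispersion.

\section{Conclusions}\label{s5}

In the flow (\ref{model}), the exponential tail of the doubling time does not rely on a diffusion approximation. It holds at every persistence, with the Kolmogorov dependence on $R$, however wide the inertial range. Persistence can only slow the exit relative to Richardson's equation, and its effect on the mean exit time is linear in $p$ for $p\le1$.

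This effect need not be small in practice. The constants $g\simeq3.8$ and $C_2\simeq12.9$ quoted in \cite{BS}, with Gaussian increments, give about $0.21$ and $0.17$ for the diffusive and ballistic terms of (\ref{mean}), in units of $\varepsilon^{-1/3}R^{2/3}$, where $\varepsilon$ is the energy flux. This is only an illustration, as the flow and the initial conditions differ. The tail coefficient $0.3$ of \cite{BS}, which exceeds Richardson's $0.252$, does not conflict with (\ref{rate}). It measures the rate in units of the observed mean doubling time, not of a diffusivity known in advance.

Several questions remain open. The exit time bounds are not proved for the Navier--Stokes inverse cascade, to which only the turning point relations apply, and we have not shown that turning points follow a power law. For $p\gg1$ the two sides of (\ref{rate}) differ by a factor of order $p^2$. The prefactor in (\ref{up}) depends on the initial separation, so no value of the Richardson constant follows. Equations (\ref{mean}) and (\ref{recip}) involve simple counts of exits and crossings, and could be tested on existing trajectory data.

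\appendix
\section{Estimates for the corrector}\label{aA}

Let $0<r\le1$, $s=\max(r,\eta)$ and $\mu_k=\min(1,kr)$. A disc of radius $\kappa$ contains at most $CL^2\kappa^2$ nonzero wave vectors. Summing over dyadic shells, we can thus bound lattice sums of powers by the corresponding integrals. In particular,
\begin{equation}
\Sigma_m\equiv L^{-2}\sum_{0<k\le1/\eta}k^{-m}\mu_k^2\le Cr^2s^{m-4},\qquad2<m<4 .
\end{equation}

The summand of (\ref{K}) is at most $Cr^2k^{-4/3}$, and its gradient in $\bk$ is at most $Cr^2k^{-7/3}$. Comparing cell by cell, the sum over all nonzero $\bk$ differs from $K_0$ by at most $Cpr^2L^{-2/3}$. This gives (\ref{e3}). Accounting also for the modes with $w\ne1$, we find
\[
|K_w-K_0|\le Cp\,[\,r^2(q^{2/3}+L^{-2/3})+\min(r,\eta)^{4/3}\,].
\]
In the shell $1/4s\le k\le1/2s$ we have $w=1$ and $1-\cos\bk\cdot\br\ge c(\bk\cdot\br)^2$. For $L\ge C_0$ this shell alone gives $K_w\ge cpr^2s^{-2/3}$, and similarly $K_0\ge cpr^{4/3}$. Differentiating the sum, with $|\nabla q|\le2q/\ell$, gives $|\nabla K_w|\le Cprs^{-2/3}/\ell$. Hence ${\bf V}=K_w^{-1}\bj$ obeys
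\begin{equation}
|{\bf V}|\le C\beta s^{2/3}/r,\qquad|\nabla{\bf V}|\le C\beta s^{2/3}/(r^2\ell).
\label{V}
\end{equation}

Since $w^2\le w$, we have $\partial\chi\cdot\Gamma\partial\chi\le\bj\cdot K_w^{-1}\bj$. The identity $K_w^{-1}-K_0^{-1}=K_w^{-1}(K_0-K_w)K_0^{-1}$ then yields the first bound in (\ref{e1}). As $w=0$ for $k<q$, we also have $\overline{\chi^2}\le C|{\bf V}|^2p^2q^{-1/3}\Sigma_{11/3}$, which yields the second.

To estimate $Q$, write $\chi={\bf V}\cdot[{\bf Y}(\bx+\br)-{\bf Y}(\bx)]$ with ${\bf Y}=w\Gamma^{-1}\bu$. The Fourier multipliers that give $\bu$ and ${\bf Y}$ from $\omega$ are $\hat\bu_\bk=i\bk^\perp k^{-7/3}$ and $\hat{\bf Y}_\bk=pwk^{-2/3}\hat\bu_\bk$. They satisfy
\[
|\hat{\bf Y}_\bk|\le Cp(k+q)^{-2},\qquad|\nabla_\bk\hat{\bf Y}_\bk|\le Cp(k+q)^{-3}.
\]
Hilbert--Schmidt norms may be computed in the complex Fourier basis. The form $A\chi$ has two parts.

The first comes from the dependence of ${\bf V}$ and $w$ on $\br$. It is a product of $\delta\bu$, to which we assign the first index $\bk'$ of $Q$, and of a linear form with index $\bk$. By (\ref{V}) its kernel is bounded by
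\[
CL^{-2}\,\frac{\beta s^{2/3}}{r^2\ell}\;k'^{-4/3}\mu_{k'}\;pk^{-2}\mu_k\,1_{k\ge q}.
\]
Therefore
\[
N_1^2\le C\frac{\beta^2s^{4/3}}{r^4\ell^2}\,p^3\,\Sigma_{10/3}\,q^{-1/3}\Sigma_{11/3},\qquad
N_2^2\le C\frac{\beta^2s^{4/3}}{r^4\ell^2}\,p^4\,\Sigma_{10/3}\,r^2q^{-2/3},
\]
and both are within (\ref{e2}).

The second part is ${\bf V}$ times the increment, between the two particles, of the material derivative of ${\bf Y}$ at fixed $w$. With $\bk''=\bk+\bk'$, this derivative is
\[
L^{-2}\sum_{\bk,\bk'}{\bf M}\,\omega_\bk\omega_{\bk'}e^{i\bk''\cdot\bx},\qquad
{\bf M}=i(\bk\cdot\hat\bu_{\bk'})(\hat{\bf Y}_\bk-\hat{\bf Y}_{\bk''}).
\]
The projection $\Pi$ drops out because $\hat{\bf Y}$ vanishes outside the retained modes, and terms with $\bk''=0$ vanish. The difference in ${\bf M}$ expresses the cancellation of sweeping. Let $\kappa=\max(k,k')$ and $\sigma=\min(k,k',k'')$.

If $k'\le k/2$, the bound on $\nabla_\bk\hat{\bf Y}$ gives $|{\bf M}|\le Cp\sigma^{-1/3}(\kappa+q)^{-2}$. If $k'>k/2$, we use $\bk\cdot\hat\bu_{\bk'}=\bk''\cdot\hat\bu_{\bk'}$ and bound the two terms separately, which gives $|{\bf M}|\le Cp\kappa^{-4/3}(\sigma+q)^{-1}$. In both cases
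\begin{equation}
|{\bf M}|\le Cp\,\kappa^{-4/3}\sigma^{-1/3}(\sigma+q)^{-2/3}.
\end{equation}
Taking the increment contributes a factor at most $2\mu_\kappa$.

We assign the first index of $Q$ to the longer of $\bk,\bk'$. That vector and the shortest of $\bk,\bk',\bk''$ determine the pair up to a bounded number of choices. The sums over the shortest vector obey
\[
L^{-2}\sum_{\sigma\le\kappa}\sigma^{-2/3}(\sigma+q)^{-4/3}\le C(\kappa/q)^{1/3},\qquad
L^{-2}\sum\sigma^{-4/3}(\sigma+q)^{-4/3}\le Cq^{-2/3}.
\]
Hence $N_1^2\le C|{\bf V}|^2p^3q^{-1/3}\Sigma_3$ and $N_2^2\le C|{\bf V}|^2p^4q^{-2/3}\Sigma_{10/3}$. By (\ref{V}) and $\ell\le2$, these are again within (\ref{e2}).

\section{Energy relations and ergodicity}\label{aB}

To prove (\ref{form}), fix $\bx,\br$ and put $n^2=\overline{g^2}$ and $e^2=\overline{\partial g\cdot\Gamma\partial g}$. For a constant vector $v$, Gaussian integration by parts gives
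\[
\overline{(v\cdot\xi)^2g^2}=|v|^2n^2+2\,\overline{(v\cdot\xi)\,g\,v\cdot\partial g}.
\]
It follows that the root mean square of $(v\cdot\xi)g$ is at most $|v|n+2|\Gamma^{-1/2}v|e$. Applying this to the rows of $\Gamma^{-1/2}Q$, we get
\[
\overline{g^2(\xi\cdot Q\xi-{\rm tr}\,Q)}=2\,\overline{g\,\partial g\cdot Q\xi}\le2e\,(N_1n+2N_2e).
\]
For $N_2\le1/8$ the right side is at most $2N_1^2n^2+e^2$, which is (\ref{form}).

The integrations by parts in Section~\ref{s4} are justified at fixed $\eta$ and $L$. Add a diffusion $\nu\Delta$ in $(\bx,\br)$ to the generator and absorb the process at $|\xi|=N$. The problem is then uniformly parabolic on a bounded domain. As $\nu\to0$ and $N\to\infty$, its trajectories converge to the original ones, uniformly on bounded time intervals.

For (\ref{energy}) we also absorb at $r=1$ and at a small radius $r_*$. Then $\chi$ is smooth and $g$ vanishes on the boundary. The identity holds up to a nonpositive term and a term $O(\nu)\int g^2$. Staying in an open domain up to time $t$ is an open condition on trajectories, so the bound (\ref{up}) survives the limit $\nu\to0$. We then let $r_*\to0$ and $N\to\infty$. The open disc can be replaced by the closed one because the bound is continuous in $R$.

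For (\ref{weak}), first take $W=0$ and a bounded continuous source. The regularized solutions satisfy the energy inequality and the weak equation, and they converge pointwise and boundedly. Both relations pass to the limit, the first by lower semicontinuity. They extend by density to square integrable sources, in particular to $1_{r<1}-Wh$. Our test functions have polynomial growth in $\xi$ and are bounded near $r=0$ at fixed $\xi$. They are admissible after cutting off at large $|\xi|$ and small $r$, since $|\delta\bu|/r$ is bounded by a multiple of $|\xi|$.

Finally, consider the modified process on the connected set $0<r<1$. The noise acts on every $\xi_i$. The commutators of the $\partial_i$ with the drift span the four particle coordinates, unless some nontrivial combination ${\bf a}\cdot\bu(\bx)+{\bf b}\cdot\bu(\bx+\br)$ vanishes for all $\xi$. That would require $\bk^\perp\cdot({\bf a}+{\bf b}e^{i\bk\cdot\br})=0$ for all retained $\bk$. At least three of the vectors $(2\pi/L)(1,0)$, $(2\pi/L)(0,1)$, $(2\pi/L)(1,\pm1)$ have $\sin\bk\cdot\br\ne0$, which forces ${\bf b}=0$ and then ${\bf a}=0$.

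By H\"ormander's theorem \cite{H67}, this spanning property implies that every distribution annihilated by the generator is smooth. The indicator function of an invariant set is such a distribution. It is therefore constant, and the process is ergodic.

\end{document}
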